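\documentclass[oneside,reqno,11pt]{amsart}
\usepackage[top=1in,bottom=1.25in,left=1.25in,right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sslash}{/\!/}

\begin{document}

\title{Deformed preprojective relations from the Poincar\'e pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
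Hong, Lau and Tan proved that the bulk-deformed Maurer-Cartan algebra of the core of a plumbing of two-spheres is a deformed preprojective algebra, and that framed branes give Nakajima quiver varieties at arbitrary complex moment-map levels. We give a short proof in the cyclic de Rham model of Floer theory. The Poincar\'e pairing is a cocycle on the bar complex, and the two sides of the deformed preprojective relation are its values on two homologous cycles. The proof involves no classification of pearl trajectories and no change of coordinates, and it treats the framed and unframed cases together.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A fiber of the complex moment map for a quiver is the representation space of an associative algebra. Crawley-Boevey and Holland introduced these algebras in their work on Kleinian singularities.

\begin{defn}[\cite{CBH98}]\label{def:dppa}
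Given a finite quiver $Q$ with vertices $I$ and arrows $Q_1$, form its double $\bar Q$ by adding a reverse $\bar a$ for each $a\in Q_1$. For scalars $\delta=(\delta_v)_{v\in I}$, the deformed preprojective algebra $\Pi(Q)^\delta$ is the path algebra of $\bar Q$, with generators $x_a$, $x_{\bar a}$ and idempotents $e_v$, modulo the relation
\[
\sum_{a\in Q_1}[x_a,x_{\bar a}]=\sum_{v\in I}\delta_ve_v .
\]
\end{defn}

In symplectic topology, $Q$ determines a plumbing $X$ of copies of $T^*\bS^2$, whose core $\bL$ is a nodal union of spheres. Etg\"u-Lekili~\cite{EL19} found the multiplicative analogue of $\Pi(Q)^\delta$ in the wrapped Fukaya category of $X$. Hu-Lau-Tan~\cite{HLT24} obtained $\Pi(Q)^0$ as the Maurer-Cartan algebra of $\bL$ in the sense of~\cite{CHL21}, extending the one-node calculation of~\cite{HKL23}. Hong-Lau-Tan~\cite{HLT26} then realized $\delta$ as a bulk parameter. The purpose of this note is to give a simpler proof of their main theorem.

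\begin{thm}[{\cite[Theorems 1.3 and 7.1]{HLT26}; stated in full as Theorem~\ref{thm:main}}]\label{thm:intro}
Let $Q$ be any finite quiver. Deform the Floer theory of $X$ by the bulk cycle $\fb=\sum_v\delta_vC_v$, where $C_v$ is a cotangent fiber of the $v$-th sphere. Then the Maurer-Cartan algebra of $\bL$ is the completion of $\Pi(Q)^\delta$. For all ranks and stability parameters, the Maurer-Cartan space of the framed brane $(\bL^{\fr},\cE)$ is the Nakajima quiver variety at level $\mu_\C=\delta$.
\end{thm}

The difficulty comes from constant polygons at the nodes. They may have any even number of corners, and their counts depend on virtual perturbations. The proof in \cite{HLT26}, like that in \cite{HLT24}, has three steps. One lists the pearl trajectories, which leaves an unknown power series on each branch of each node. One matches the two series at a node using a local involution. Finally, one absorbs the series into a formal change of the arrows. We replace these steps by a single identity in the bar complex. Here is how it works for one node.

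\begin{example}\label{ex:node}
Let $\bL$ be a sphere with one node, and let $x,y$ be the variables dual to its two immersed generators. The bulk cycle produces a curvature two-form $\beta$ with integral $\delta$. If $\hat b$ is a cochain solving the Maurer-Cartan equation, then
\[
[\,]+[\hat b]+[\hat b|\hat b]+\cdots
\qquad\text{and}\qquad
[\,]-[\beta|1]+[\beta|1|\beta|1]-\cdots
\]
are cycles in the bar complex. They are homologous, because the nonempty words form an acyclic complex. The Poincar\'e pairing, applied to words of length two, is a cocycle. Its values on the two cycles are $yx-xy$ and $-\delta$. Hence $xy-yx=\delta$.
\end{example}

Our foundation is the general construction of the de Rham model by Abouzaid-Fukaya-Oh-Ohta-Ono~\cite{AFOOO26}, following~\cite{FOOO09,AJ10,Fuk10}, in which the perturbations are invariant under rotation of the boundary marked points. This model is not strictly unital. We neither assume nor prove that its higher polygon counts vanish. We show that they do not affect the ideal of relations, so the isomorphism in Theorem~\ref{thm:intro} is the identity on arrows.

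The closest algebraic precedent is the local structure theory of $2$-Calabi-Yau categories. In the uncurved case, one first constructs a minimal model that is both cyclic and strictly unital, and then reads off the preprojective relations; see Van den Bergh~\cite{VdB15}, and Davison~\cite{Dav21} and the references there. We borrow two ideas from this subject \cite{Kon93,KS09,VdB15}: cyclic symmetry is the closedness of a quadratic element in the dual of the bar construction, and a unit makes the unreduced bar construction acyclic. Our contribution is to apply them directly to the curved Floer complex. This avoids any normal form, and the second cycle in Example~\ref{ex:node} determines the parameter exactly.

Section~\ref{sec:review} recalls the Floer algebra and the Maurer-Cartan algebra. Section~\ref{sec:bar} proves two lemmas on the bar complex, and Section~\ref{sec:main} deduces the theorem. The results of \cite{HLT26} on monads and on Koszul duality are not treated here.

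\subsubsection*{Notations}
The $\delta_v$ are formal variables until we specialize them. We put $R=\C[[\delta_v:v\in I]]$ and write $(\delta)$ for its maximal ideal. An arrow $a$ goes from $t(a)$ to $h(a)$, and paths are composed from right to left. The shifted degree of a cochain is $|\alpha|'=\deg\alpha-1$.

\section{Review on the bulk-deformed Maurer-Cartan algebra}\label{sec:review}

\subsection{The Floer algebra of a plumbing}
Let $Q$ be a finite quiver, possibly with loops and multiple edges. Let $L_v$, $v\in I$, be the spheres in the domain of the immersion $\bL$. On each of them choose two distinct points away from the nodes, and let $C_v$ and $F_v$ be the cotangent fibers there. The framed immersion is $\bL^{\fr}=\bL\cup\bigcup_vF_v$. Its quiver $Q^{\fr}$ has, for each $v\in I$, a new vertex $v'$ with $L_{v'}=F_v$ and a new arrow $v'\to v$.

From now on $(L,\Gamma)$ stands for either $(\bL,Q)$ or $(\bL^{\fr},Q^{\fr})$. In both cases $I$ indexes the spheres only. Put $\epsilon(a)=1$ and $\epsilon(\bar a)=-1$ for $a\in\Gamma_1$. With the standard grading, each node gives two generators $X_a,X_{\bar a}$ of degree one, and the de Rham Floer complex is
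\[
\CF=\bigoplus_{v\in\Gamma_0}\Omega^*(L_v)\ \oplus\bigoplus_{a\in\bar\Gamma_1}\C X_a .
\]
We regard a form on $L_v$ as going from $v$ to $v$, and $X_a$ as going from $t(a)$ to $h(a)$. Write $1_v$ for the constant function $1$ on $L_v$.

The Poincar\'e pairing of two forms on a sphere $L_v$ is $\pm\int_{L_v}\alpha\wedge\alpha'$. We normalize it, and choose the signs of the generators, so that
\[
\langle 1_v,\alpha\rangle=\langle\alpha,1_v\rangle=\int_{L_v}\alpha\quad(\alpha\in\Omega^2(L_v)),
\qquad
\langle X_a,X_{\bar a}\rangle=\epsilon(a).
\]
The generator $X_a$ is orthogonal to every summand other than $\C X_{\bar a}$.

The operation $m_k$ is defined by holomorphic polygons with $k$ inputs and one output. Polygons with $\ell$ interior insertions of $\fb$ have weight $1/\ell!$, and $m_1$ also includes the de Rham differential $\pm d$. Only composable strings of inputs contribute, and the output has the same source and target as the string. We use the following general existence theorem.

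\begin{thm}[{\cite[Theorems 9.3 and 9.6, Remark 1.2]{AFOOO26}}]\label{thm:found}
Consider a closed spin Lagrangian immersion with transverse double points in a closed symplectic manifold, and a closed bulk two-form with coefficients in the maximal ideal. The moduli spaces of polygons can be perturbed so that the $m_k$, $k\ge0$, form a curved filtered $A_\infty$-algebra which is cyclic for the Poincar\'e pairing, that is,
\begin{equation}\label{eq:cyclic}
\langle m_k(\alpha_0,\dots,\alpha_{k-1}),\alpha_k\rangle
+(-1)^{|\alpha_0|'}\langle\alpha_0,m_k(\alpha_1,\dots,\alpha_k)\rangle=0 .
\end{equation}
The constant function $1$ is a homotopy unit. In particular, it is a unit for the cohomology of the reduction modulo the maximal ideal.
\end{thm}

Equation \eqref{eq:cyclic} is the usual rotation formula, rewritten using $\langle\alpha,\alpha'\rangle=-(-1)^{|\alpha|'|\alpha'|'}\langle\alpha',\alpha\rangle$. We now record what the construction gives for a plumbing. We represent $C_v$ by a Thom form whose support meets only the component $L_v$. The operation $m_k$ is then $R$-linear of degree $2-k$.

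\begin{lemma}\label{lem:floer}
The Floer algebra of $L$ can be constructed with the following properties.
\begin{enumerate}
\item[(a)] $m_0=\sum_{v\in I}\beta_v$, where $\beta_v$ is $\delta_v$ times a two-form of integral one on $L_v$. On differential forms, $m_1=\pm d$, $m_2$ is the signed wedge product, and $m_k=0$ for $k\geq3$.
\item[(b)] $m_1(X_a)=0$, and $m_2(1_v,\alpha)\equiv\alpha$ modulo $(\delta)$ for every $\alpha$ with source $v$.
\item[(c)] Equation \eqref{eq:cyclic} holds for every composable string from $v$ to $v$, where $v\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
The standard Liouville form vanishes on $L$, so all polygons are constant by Stokes' theorem. A constant polygon has an even number of corners, all at one node.

Polygons without corners are regular, because their linearized operator is the standard $\bar\partial$-operator for $(\C^2,\R^2)$. They form the spaces $L_v\times\overline{\mathcal M}_{k+1,\ell}$, where the second factor is the moduli space of stable marked discs. The boundary evaluation maps are the projection to $L_v$, which is a proper submersion, and the boundary strata involve only spaces of the same kind. We leave all these spaces unperturbed at every stage of the construction. The integrands are pulled back from $L_v$. Their fiber integrals therefore vanish unless $\dim\overline{\mathcal M}_{k+1,\ell}=k+2\ell-2$ is zero. The case $(k,\ell)=(2,0)$ gives the wedge product, and $(0,1)$ gives the restriction of the bulk form. With the appropriate coorientation of $C_v$, this is (a).

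The other moduli spaces lie over the finitely many nodes. They are compact, and their Kuranishi neighborhoods depend only on $X$ and $L$ near the nodes. So the perturbation scheme of Theorem~\ref{thm:found} applies to them, although $X$ and $F_v$ are noncompact. For a string as in (c), the pairings in \eqref{eq:cyclic} are taken on the sphere $L_v$ or at a node. This gives (c).

Finally, $m_1(X_a)$ and $m_2(1_{t(a)},X_a)$ are multiples of $X_a$, since the output must be a corner. The first is zero by degree. The second is $X_a$ modulo $(\delta)$, since $1$ is a unit in cohomology. Together with (a), this proves (b).
\end{proof}

\subsection{The Maurer-Cartan algebra and the Maurer-Cartan space}\label{subsec:mc}
We recall the construction of \cite{CHL21} and \cite[Section 2]{HLT26}.

\begin{enumerate}
\item Let $A$ be the completion of the path algebra $R\bar\Gamma$ at the ideal $\fm$ generated by the arrows and the $\delta_v$. A cochain from $v$ to $w$ is given coefficients in $e_wAe_v$, and
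\[
m_k(f_1\alpha_1,\dots,f_k\alpha_k)=f_k\cdots f_1\,m_k(\alpha_1,\dots,\alpha_k).
\]
The universal boundary deformation is $b=\sum_{a\in\bar\Gamma_1}x_aX_a$.

\item Give each sphere $L_v$ a round metric whose area form $P_v$ has integral one. For a two-form $\alpha$ on $L_v$, let $G\alpha$ be the unique one-form of the type $*dg$ with
\[
m_1(G\alpha)=\alpha-\Big(\int_{L_v}\alpha\Big)P_v .
\]
On a plane $F_v$, let $G$ be the right inverse of $m_1\colon\Omega^2\to\Omega^1$ given by the Poincar\'e lemma.

\item Homotopy transfer gives a minimal model spanned by the $1_v$, $X_a$ and $P_v$ \cite[Section 5.4]{FOOO09}. Its obstruction term $m_0^b=\sum_{v\in I}r_vP_v$ is a sum over trees. In recursive form, this sum reads
\[
\hat b=b-G\kappa,\qquad
\kappa=m_0+\sum_{k\ge2}m_k(\hat b,\dots,\hat b),\qquad
r_v=\int_{L_v}\kappa\ \in e_vAe_v .
\]
The first two equations determine the degree-one cochain $\hat b$ by $\fm$-adic iteration. Since $\kappa$ is a two-form and $m_1(b)=0$, we have
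\begin{equation}\label{eq:mc}
\sum_{k\ge0}m_k(\hat b,\dots,\hat b)=\kappa-m_1(G\kappa)=\sum_{w\in I}r_wP_w .
\end{equation}

\item The Maurer-Cartan algebra is $\cA_L=A/J$, where $J$ is the closed two-sided ideal generated by the $r_v$, $v\in I$.

\item Let $\cE$ be the trivial flat bundle on $\bL^{\fr}$ of rank $n_v$ on $L_v$ and $d_v$ on $F_v$. Its Maurer-Cartan equations are obtained by substituting matrices of these sizes for the arrows. As in \cite[Section 7.1]{HLT26}, complex matrices and complex values of $\delta$ are substituted in a polynomial presentation of $J$. The Maurer-Cartan space is the GIT quotient of the solution scheme by $\mathcal G=\prod_{v\in I}GL(n_v)$, for a stability parameter $\zeta$.
\end{enumerate}

\begin{remark}\label{rem:model}
The calculation in \cite{HLT26} uses a minimal model on a Morse complex, as in \cite{FOOO-can}. The choice of minimal model does not affect the isomorphism class of $\cA_L$. Indeed, two minimal models of the Floer algebra are related by a filtered $A_\infty$-isomorphism $f$. The invertible substitution $f_*b=\sum_kf_k(b,\dots,b)$ satisfies $m_0^{f_*b}=\sum f(b,\dots,b,m_0^b,b,\dots,b)$, and likewise for $f^{-1}$. It therefore identifies the two ideals of relations.
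\end{remark}

\section{The Poincar\'e pairing via the bar complex}\label{sec:bar}

Fix $v\in I$ and $N\geq1$, and work over $R_N=R/(\delta)^N$. Let $B$ be the $R_N$-span of the composable tensor words $[\alpha_1|\cdots|\alpha_n]$ in $\CF$ from $v$ to $v$, including the empty word $[\,]$. The bar differential is
\[
\partial[\alpha_1|\cdots|\alpha_n]=\sum_{\substack{i,k\ge0\\ i+k\le n}}(-1)^{|\alpha_1|'+\dots+|\alpha_i|'}
[\alpha_1|\cdots|\alpha_i|m_k(\alpha_{i+1},\dots,\alpha_{i+k})|\cdots|\alpha_n].
\]
A term with $k=0$ inserts the component of $m_0$ at the relevant vertex. The $A_\infty$-relations say that $\partial^2=0$. The nonempty words span a subcomplex $B^+$.

Define $\pi\colon B\to R_N$ by $\pi[\alpha_1|\alpha_2]=\langle\alpha_1,\alpha_2\rangle$, and by zero on words of other lengths. The length-two part of $\partial[\alpha_0|\cdots|\alpha_k]$ has exactly two terms, and $\pi$ sends it to the left side of \eqref{eq:cyclic}. Thus Lemma~\ref{lem:floer}(c) says that
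\[
\pi\circ\partial=0 .
\]

\begin{lemma}\label{lem:primitive}
There is an $R_N$-linear map $\psi\colon B^+\to R_N$ such that $\pi=\psi\circ\partial$ on $B^+$ and $\psi[P_v]\equiv1$ modulo $(\delta)$.
\end{lemma}

\begin{proof}
On $B^+$, let $H[\alpha_1|\cdots|\alpha_n]=[1_v|\alpha_1|\cdots|\alpha_n]$ and $\Phi=\partial H+H\partial$. Since $|1_v|'$ is odd and $m_1(1_v)=0$,
\[
\Phi[\alpha_1|\cdots|\alpha_n]=[\beta_v|1_v|\alpha_1|\cdots|\alpha_n]
+\sum_{k=1}^n[m_{k+1}(1_v,\alpha_1,\dots,\alpha_k)|\alpha_{k+1}|\cdots|\alpha_n].
\]
By Lemma~\ref{lem:floer}(b), $\Phi=\Id+S+T$, where $S$ shortens words, and $T$ has coefficients in $(\delta)$ and lengthens words by at most two. A product of $S$'s and $T$'s that is nonzero on a word of length $n$ has fewer than $N$ factors $T$, hence fewer than $n+2N$ factors $S$. So $S+T$ is locally nilpotent and $\Phi$ is invertible.

Put $\psi=\pi H\Phi^{-1}$. As $\Phi$ commutes with $\partial$,
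\[
\psi\partial=\pi H\partial\,\Phi^{-1}=\pi(\Phi-\partial H)\Phi^{-1}=\pi .
\]
Modulo $(\delta)$ we have $\Phi[P_v]\equiv[P_v]$, so $\psi[P_v]\equiv\langle1_v,P_v\rangle=1$.
\end{proof}

\begin{lemma}\label{lem:cycle}
Let $u_n=[\beta_v|1_v|\cdots|\beta_v|1_v]$ be the alternating word of length $2n$, with $u_0=[\,]$. Then the finite sum $z=\sum_{n\ge0}(-1)^nu_n$ satisfies $\partial z=0$ and $\pi(z)=-\delta_v$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:floer}(a), the only operations that act on $u_n$ are the insertion of $\beta_v$ and the products $m_2(\beta_v,1_v)=m_2(1_v,\beta_v)=\beta_v$. Both letters have odd shifted degree. Hence the insertions just before and just after a letter $\beta_v$ cancel. The products of a letter $1_v$ with its left and right neighbors also cancel. Only the terms at the right end remain:
\[
\partial u_0=[\beta_v],\qquad \partial u_n=[u_{n-1}|\beta_v]+[u_n|\beta_v]\quad(n\ge1).
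\]
The alternating sum telescopes to zero. Finally, $\pi(z)=-\langle\beta_v,1_v\rangle=-\delta_v$.
\end{proof}

\section{Deformed preprojective algebras and Nakajima quiver varieties}\label{sec:main}

For $v\in I$, put
\[
\rho_v=\delta_ve_v+\sum_{a\in\bar\Gamma_1,\ t(a)=v}\epsilon(a)\,x_{\bar a}x_a
=\delta_ve_v-e_v\Big(\sum_{a\in\Gamma_1}[x_a,x_{\bar a}]\Big)e_v .
\]
A representation of the double of $Q^{\fr}$ of rank $(\vec n,\vec d)$ consists of matrices $B_a$ for $a\in\bar Q_1$, together with maps $i_v\colon\C^{d_v}\to\C^{n_v}$ and $j_v\colon\C^{n_v}\to\C^{d_v}$. The Nakajima quiver variety \cite{Nak94} at level $\delta$ is $\mu_\C^{-1}(\delta)\sslash_\zeta\,\mathcal G$, where
\[
\mu_{\C,v}=\sum_{a\in Q_1,\ h(a)=v}B_aB_{\bar a}-\sum_{a\in Q_1,\ t(a)=v}B_{\bar a}B_a+i_vj_v .
\]

\begin{thm}\label{thm:main}
For $L=\bL$ or $L=\bL^{\fr}$, with bulk cycle $\fb=\sum_v\delta_vC_v$, the ideal $J$ is the closed ideal generated by the $\rho_v$, $v\in I$. Consequently:
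\begin{enumerate}
\item $\cA_{\bL}$ is the $\fm$-adic completion of $\Pi(Q)^\delta$;
\item for every rank $(\vec n,\vec d)$, every stability parameter $\zeta$ and every value of $\delta$, the Maurer-Cartan space of $(\bL^{\fr},\cE)$ is $\mu_\C^{-1}(\delta)\sslash_\zeta\,\mathcal G$.
\end{enumerate}
\end{thm}

\begin{proof}
It suffices to compare the two ideals in $A_N=A/\fm^N$ for every $N$. We keep the letters $J$ and $\fm$ for their images there. Fix $v\in I$, and extend $\partial$, $\pi$ and $\psi$ linearly to coefficients in $A_N$.

Write $\hat b=\sum_jf_j\alpha_j$, where $f_j\in\fm$ and each $\alpha_j$ is either some $X_a$ or a one-form in the image of $G$ on one component. Summing over words from $v$ to $v$, set
\[
E=e_v[\,]+\sum_{n\ge1}\ \sum_{j_1,\dots,j_n}f_{j_n}\cdots f_{j_1}\,[\alpha_{j_1}|\cdots|\alpha_{j_n}] .
\]
The one-forms contribute nothing to $\pi(E)$, because $\int_{L_v}*dg\wedge*dg'=\int_{L_v}dg\wedge dg'=0$. Hence $\pi(E)=\sum_{t(a)=v}\epsilon(a)x_{\bar a}x_a$. The difference $E-e_vz$ contains no empty word, so Lemmas~\ref{lem:primitive} and~\ref{lem:cycle} give
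\begin{equation}\label{eq:key}
\rho_v=\pi(E-e_vz)=\psi(\partial E).
\end{equation}

All letters of $E$ have shifted degree zero. By \eqref{eq:mc}, therefore,
\[
\partial E=\sum f_{j_n}\cdots f_{j_{i+1}}\,r_w\,f_{j_i}\cdots f_{j_1}\,
[\alpha_{j_1}|\cdots|\alpha_{j_i}|P_w|\alpha_{j_{i+1}}|\cdots|\alpha_{j_n}],
\]
where the sum runs over all words of this shape from $v$ to $v$. The term with $n=0$ is $r_v[P_v]$. Every other coefficient lies in $\fm J+J\fm$. Since $\psi[P_v]\equiv1$ modulo $(\delta)$, equation \eqref{eq:key} yields
\[
\rho_v\equiv r_v\pmod{\fm J+J\fm}.
\]
Thus the ideal $J'$ generated by all the $\rho_v$ satisfies $J'\subset J$ and $J=J'+\fm J+J\fm$. As $\fm$ is nilpotent in $A_N$, iterating the last equality gives $J=J'$.

Statement (1) is now Definition~\ref{def:dppa}. For (2), the $\rho_v$ form a polynomial presentation of $J$. They in fact generate all polynomial relations: they are homogeneous when arrows have weight one and the $\delta_v$ have weight two, so every polynomial in $J$ lies in the ordinary ideal that they generate. On a framed representation, $\rho_v$ takes the value $\delta_v\Id-\mu_{\C,v}$. The solution scheme is therefore $\mu_\C^{-1}(\delta)$, with $\mathcal G$ acting by change of basis, and the GIT quotients agree.
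\end{proof}

\begin{remark}
Suppose that the $\delta_v$ and the matrix entries lie in the maximal ideal $\Lambda_+$ of the Novikov ring. Then every series in $A$ converges, and no convention about polynomial presentations is needed. The equality of ideals shows that $m_0^b=0$ and $\mu_\C=\delta$ have the same solutions, in the original Floer coordinates.
\end{remark}

\end{document}
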